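# Global modulation theory of Y-wave Kadomtsev–Petviashvili solitons and soliton webs

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonlinear free boundary problem that governs long wavelength modulations of the resonant (Y-shaped) soliton of the Kadomtsev–Petviashvili II (KP II) equation is solved for all time. Earlier work treated its linearization and single rarefaction waves. Here the data may be large and discontinuous, and may excite all legs at once, provided that the three phase parameters take values in disjoint intervals. The problem is proven to have a unique admissible solution. This solution is given, through every gradient catastrophe, by an explicit min–max formula, and it depends on the data with a Lipschitz constant that is independent of time. Integrable perturbations of any size decay like $t^{-1/2}$, and the phase shift of the vertex is computed. A necessary and sufficient condition for the solution to remain continuous is obtained. It shows that the vertex can prevent the breaking of a compression wave. Well-posedness is extended to soliton webs, for which it is global in time when the web expands.

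**Keywords:** Kadomtsev–Petviashvili equation, soliton modulation, Y-solitons, soliton webs, free boundary problem, shock formation

## 1 Introduction

Resonant triple junctions, first described by Miles [1], are the basic element of the web-like patterns formed by line solitons of the KP II equation [2,3]. Soliton modulation theory describes such patterns when the solitons are curved or vary in amplitude. It replaces each soliton by two hyperbolic equations for its phase parameters [4,5]. Ryskamp, Hoefer and Biondini [6] showed that the Y-soliton acts as a shock for these equations, and Han, Kodama, Li and Sun [7] used resonance to solve Riemann problems.

Wang and Hoefer [8] then formulated the modulation of the Y-soliton itself as a free boundary problem for three legs joined at a moving vertex. They solved the linearized problem, argued for local nonlinear well-posedness by counting characteristics, and classified the solutions generated by one rarefaction wave. One of those solutions breaks, and they continued it by inserting a new leg. For the KP II equation itself, Mizumachi [9] has proved spectral stability of the Y-soliton.

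Here we solve the nonlinear free boundary problem of [8] for general data. The only hypothesis is that the three phase parameters range over disjoint bounded intervals, whose lengths may be much larger than the gaps between them. We obtain four results.

- The problem is globally well-posed for measurable data and has an explicit solution (Theorem 3).
- The Y-soliton is asymptotically stable under large integrable modulations (Theorem 4).
- The data whose solutions stay continuous are characterized completely (Theorem 5).
- The modulation system of a web is well-posed until an edge collapses, which never happens in an expanding web (Theorem 7).

On one leg the modulation equations are of Temple class [10,11]. Well-posedness of such systems for bounded data is due to Bressan and Goatin [12] on the line, and to Ancona and Goatin [13] with a fixed boundary. We claim no novelty for the one-leg Cauchy problem. We treat it from the beginning, by adapting the variational method of Hopf [14] and Lax [15] and the one-sided estimates of Oleinik [16], because the vertex requires detailed information about characteristics. The contribution of this paper is the theory of the free vertex and of networks of vertices.

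Section 2 recalls the modulation equations and rewrites them in terms of a potential. Section 3 proves well-posedness and asymptotic stability. Section 4 classifies the continuous solutions, and Section 5 treats webs and X-solitons. Section 6 discusses the scope of the results. The one-leg lemmas are proved in Appendix A.

## 2 Background

### 2.1 Line soliton and its modulation

The KP II equation $(u_t+uu_x+u_{xxx})_x+u_{yy}=0$ has line solitons of amplitude $a=\frac14(k_+-k_-)^2$, slope $q=\frac12(k_-+k_+)$ and speed $a/3+q^2$, where $k_-<k_+$. Slow modulations of the phase parameters obey [5,7]

$$
\partial_tk_\pm+\lambda_\pm\partial_yk_\pm=0,\qquad \lambda_\pm=\tfrac43k_\pm+\tfrac23k_\mp .\tag{1}
$$

We call $+$ the fast family and $-$ the slow family.

For a constant $\zeta$, put

$$
P=(\zeta-k_-)(\zeta-k_+),\qquad v=\tfrac23(\zeta+k_-+k_+).
$$

The expression $P_t+(vP)_y$ is affine in $\zeta$. At $\zeta=k_\pm$ it equals $\mp(k_+-k_-)$ times the left side of (1). For smooth solutions, (1) is therefore equivalent to $P_t+(vP)_y=0$ for all $\zeta$. This is the Leroux system [11] in the variables $k_-+k_+$ and $-k_-k_+$. We work with its potential $W$, defined by

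$$
W_y=P,\qquad W_t=-vP.\tag{2}
$$

The potential $W(y,t)$ is a polynomial in $\zeta$, with values written $W(y,t;\zeta)$. It can be taken of the form

$$
Q(\zeta)=z+2x\zeta+y\zeta^2-\tfrac23t\zeta^3,\tag{3}
$$

and we say that such a cubic *lies over* $(y,t)$. Equation (2) gives $x_y=-q$ and $x_t=a/3+q^2$, so $x$ is the position of the crest.

Along a curve with velocity $\dot y=\frac23(k_-+k_++\ell)$, equation (2) gives

$$
\frac{dW}{dt}=-\tfrac23(\zeta-k_-)(\zeta-k_+)(\zeta-\ell).\tag{4}
$$

Characteristics correspond to $\ell=k_\pm$. At a jump of $(k_-,k_+)$, the cubic (4) must be the same on both sides. The two states then involve only three parameter values, and the jump travels at two thirds of their sum. This is the velocity of a Y-soliton vertex, so (2) has the resonant shocks of [6,7].

### 2.2 Y-soliton

We use the labeling of [8]. Leg $j\in\{1,2,3\}$ of the upright Y-soliton carries the two parameters $k_m^{(j)}$ with $m\ne j$. With the vertex at $y=p(t)$, the legs occupy

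$$
\Omega_2=\{t\ge0,\ y\le p(t)\},\qquad \Omega_1=\Omega_3=\{t\ge0,\ y\ge p(t)\}.
$$

Each leg obeys (1). At the vertex, the two legs that carry $k_m$ give it a common value $\kappa_m(t)$, and

$$
\dot p=\tfrac23(\kappa_1+\kappa_2+\kappa_3),\qquad p(0)=0.
$$

Normalize the three potentials to vanish at the origin. By (4), the vertex conditions say that these potentials share a value $V(t)$ at the vertex, and that

$$
\dot V=-\tfrac23(\zeta-\kappa_1)(\zeta-\kappa_2)(\zeta-\kappa_3).\tag{5}
$$

In this form they remain meaningful for discontinuous parameters. The inverted Y-soliton is obtained from the symmetry $(y,k)\mapsto(-y,-k)$.

## 3 Global solution of the Y-soliton modulation system

Fix disjoint compact intervals $I_1<I_2<I_3$. Choose disjoint intervals $J_m=[\alpha_m,\beta_m]$ that contain $I_m$ in their interiors, and points $\mu_1\in(\beta_1,\alpha_2)$ and $\mu_2\in(\beta_2,\alpha_3)$. Positive constants $c$, $C$ and $\Lambda$ depend only on these choices, and $\Lambda$ bounds all speeds that occur. We write $|\cdot|$ for any norm on cubics.

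### 3.1 A single leg

Let $I_-<I_+$ be compact intervals with disjoint enlargements $J_\pm=[\alpha_\pm,\beta_\pm]$ as above. The domain $\Omega$ is the half-plane $t\ge0$ or one of the sets $\Omega_j$.

A *weak solution* on $\Omega$ is a Lipschitz map $W$ such that $W(y,t)$ lies over $(y,t)$ and (2) holds almost everywhere with $k_\pm\in I_\pm$. It is *admissible* if the distributions $\partial_yk_\pm$ are bounded above on each compact subset of the interior of $\Omega$. This Oleinik condition makes increasing steps open into rarefaction waves, as in [7,8].

The first lemma is a substitute for backward characteristics. For the family $\pm$, say that $(y',t')$ *precedes* $(y,t)$ if $|y-y'|\le\Lambda(t-t')$ and the polynomial $W(y,t)-W(y',t')$ is nonpositive to the right of $I_\mp$ and nonnegative to the left of $I_\mp$.

**Lemma 1.** *Let $W$ be admissible, let $(y,t)$ be an interior point, and let $0\le t_0<t$. For each family, $(y,t)$ is preceded by a point that lies on $\partial\Omega$ or at time $t_0$.*

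Boundary values will be given by a Lipschitz curve of cubics $R(\sigma)$, $\sigma\in\mathbb R$, of one of two types. In both, $r_\pm(\sigma)\in I_\pm$.

- **Type L.** The domain is $t\ge0$. The cubic $R(\sigma)$ lies over $(\sigma,0)$, and $R'=(\zeta-r_-)(\zeta-r_+)$.
- **Type V.** The domain is $\Omega_1$, with $I_-=I_2$ and $I_+=I_3$. For $\sigma\ge0$, $R$ is as in type L. For $\sigma<0$, $R(\sigma)$ lies over $(p(-\sigma),-\sigma)$, and $R'=\frac23(\zeta-r_1)(\zeta-r_-)(\zeta-r_+)$ with $r_1(\sigma)\in I_1$.

Let $t(\sigma)$ denote the time of $R(\sigma)$. We determine the two free coefficients $x,z$ of a cubic $Q$ over $(y,t)$ from the equations

$$
\min_{\sigma}\max_{\zeta\in J_+}\,[Q(\zeta)-R(\sigma;\zeta)]=0,\qquad
\max_{\sigma}\min_{\zeta\in J_-}\,[Q(\zeta)-R(\sigma;\zeta)]=0.\tag{6}
$$

Equivalently, for each sign:

- **(A)** for every $\sigma$, $\pm(Q-R(\sigma))\ge0$ somewhere on $J_\pm$;
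- **(B)** for some $\sigma$, $\pm(Q-R(\sigma))\le0$ everywhere on $J_\pm$.

A number $\sigma$ as in (B) is called a fast or slow *foot* of $(y,t)$.

**Lemma 2.** *Over each $(y,t)\in\Omega$, exactly one cubic $Q=W(y,t)$ satisfies (6). The map $W$ is the unique admissible solution with boundary values $R$. For two boundary curves, $|W-\widetilde W|\le C\sup|R-\widetilde R|$ on the common domain. Moreover, the following hold for each family.*

*(a) If $\sigma$ is a foot of an interior point, then $s=t-t(\sigma)>0$ and*

$$
W(y,t)-R(\sigma)=-\tfrac23s\,(\zeta-\kappa)^2(\zeta-\rho).\tag{7}
$$

*Here $\rho\le\beta_-$ for a fast foot and $\rho\ge\alpha_+$ for a slow foot. The number $\kappa$, called the value of the foot, satisfies*

$$
\operatorname*{ess\,lim\,inf}_{\sigma'\uparrow\sigma}r_\pm(\sigma')\le\kappa\le\operatorname*{ess\,lim\,sup}_{\sigma'\downarrow\sigma}r_\pm(\sigma').\tag{8}
$$

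*(b) If $W$ is differentiable along a curve through that point, its derivative vanishes at $\zeta=\kappa$. In particular, $k_\pm=\kappa$ almost everywhere.*

*(c) Feet are locally bounded, a limit of feet is a foot of the limit point, and the only foot of the boundary point $R(\sigma)$ is $\sigma$. Two feet $\sigma_1<\sigma_2$ of one point have values $\kappa_1>\kappa_2$. If $y_1<y_2$, any feet of $(y_1,t)$ and $(y_2,t)$ satisfy $\sigma_1\le\sigma_2$.*

*(d) Every weak solution with boundary values $R$, admissible or not, satisfies (A). For each point and each $K\in J_\pm$, there is also a $\sigma_K$ with $\pm[W(y,t;K)-R(\sigma_K;K)]\ge0$.*

*(e) If $r_\pm$ is continuous, then every point of $\Omega$ has a unique foot of that family if and only if $r_\pm$ is nondecreasing.*

### 3.2 Well-posedness with the free vertex

Let $P_0^{(j)}$ be the monic quadratic whose roots are the initial parameters $k_{m,0}^{(j)}$ on leg $j$, and put $W_0^{(j)}(y)=\int_0^yP_0^{(j)}\,dy'$.

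An *admissible Y-solution* has two parts. The first is a Lipschitz curve $V(t)$ over $(p(t),t)$ that satisfies (5) almost everywhere, with $\kappa_m\in I_m$. The second is a triple of admissible solutions $W^{(j)}$ on $\Omega_j$, with $k_m^{(j)}\in I_m$, that equal $W_0^{(j)}$ at $t=0$ and $V$ at the vertex.

**Theorem 3.** *For all measurable data with $k^{(j)}_{m,0}\in I_m$, there is exactly one admissible Y-solution, and it exists for all $t\ge0$. It is obtained as follows.*

1. *Let $R^{\rm in}(\sigma)$ equal $W_0^{(2)}(\sigma)$ for $\sigma\le0$ and $W_0^{(3)}(\sigma)$ for $\sigma\ge0$. Let $U$ solve (6) with $R=R^{\rm in}$, $J_-=J_1$ and $J_+=[\alpha_2,\beta_3]$.*
2. *The vertex $p(t)$ is the unique minimizer of $y\mapsto U(y,t;\mu_2)$, and $V(t)=U(p(t),t)$. The potentials $W^{(2)}$ and $W^{(3)}$ are the restrictions of $U$.*
3. *Let $R^{\rm out}(\sigma)$ equal $V(-\sigma)$ for $\sigma\le0$ and $W_0^{(1)}(\sigma)$ for $\sigma\ge0$. Then $W^{(1)}$ solves (6) with $R=R^{\rm out}$, $J_-=J_2$ and $J_+=J_3$.*

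*Any two solutions satisfy, for all times and on their common domains,*

$$
|V-\widetilde V|+\sum_j|W^{(j)}-\widetilde W^{(j)}|\le C\max_j\sup_y|W_0^{(j)}-\widetilde W_0^{(j)}|.\tag{9}
$$

*The right side is at most a constant times the $L^1$ distance between the data.*

*Proof. Existence.* The curve $R^{\rm in}$ is of type L, with $I_-=I_1$ and $I_+$ the convex hull of $I_2\cup I_3$. By (8), a negative fast foot of $U$ has its value in $I_3$, and a positive one has its value in $I_2$. For $t>0$, zero is never a fast foot, since (8) would require $\min I_3\le\max I_2$.

Fix $t>0$. The set of $y$ with a negative fast foot and the set of $y$ with a positive fast foot are closed and cover $\mathbb R$. Both are nonempty, because Lemma 1 supplies a foot within distance $\Lambda t$ of $y$. By Lemma 2(c), they are half-lines $(-\infty,p(t)]$ and $[p(t),\infty)$.

Lemma 2(b) now shows that $U_y(y,t;\mu_2)\le-c$ for $y<p(t)$ and $U_y(y,t;\mu_2)\ge c$ for $y>p(t)$. Thus $p(t)$ is the unique minimizer. The same holds at $t=0$, with $p(0)=0$. Since $p(t')$ is the minimizer at time $t'$,

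$$
c\,|p(t')-p(t)|\le U(p(t'),t;\mu_2)-U(p(t),t;\mu_2)\le C|t'-t|.
$$

Hence $p$ and $V$ are Lipschitz.

The point $(p(t),t)$ has a slow foot, a positive fast foot and a negative fast foot. Their values lie in $I_1$, $I_2$ and $I_3$. By Lemma 2(b), these are the three roots of $\dot V$ whenever it exists, which proves (5). Consequently $R^{\rm out}$ is of type V, and Lemma 2 provides $W^{(1)}$.

*Uniqueness.* Take any admissible Y-solution. Its legs 2 and 3 join to a weak solution on the half-plane with boundary values $R^{\rm in}$. This solution satisfies (A), by Lemma 2(d). We show that it also satisfies (B).

By (5), $V(t;\mu_2)$ increases in time. The signs of $W^{(j)}_y$ at $\zeta=\mu_2$ give

$$
W^{(j)}(y,t;\mu_2)>V(t;\mu_2)\ge V(t';\mu_2)
$$

for $j=2,3$, $y\ne p(t)$ and $t'\le t$.

Consider the three incoming families: $k_3$ on leg 2, and $k_1$ and $k_2$ on leg 3. For each of them, the range of the other parameter on that leg lies to the left of $\mu_2$. The displayed inequality therefore shows that no vertex point precedes an interior point. By Lemma 1, each interior point is preceded by an initial point. This is (B) for these families, and it extends to the vertex by continuity.

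For $k_1$ on leg 2, each interior point is preceded by an initial point or by a vertex point. We have just proved the slow condition (B) at the vertex, so it holds on leg 2 as well.

The joined solution thus satisfies (6) and equals $U$. This determines $p$ and $V$, and Lemma 2 then determines $W^{(1)}$.

*Stability.* Lemma 2 bounds $U-\widetilde U$ by the right side of (9). The argument that made $p$ Lipschitz gives $|p-\tilde p|\le C\sup|U-\widetilde U|$, which bounds $V-\widetilde V$. A second application of Lemma 2 bounds $W^{(1)}-\widetilde W^{(1)}$. ∎

The nondegenerate rarefaction solutions of [8] are admissible, including the one that is continued past breaking. By uniqueness, they are special cases of (6).

The uniqueness proof is local. Lemmas 1 and 2(d) only follow the solution backward along curves of speed at most $\Lambda$. Consider a trapezoid whose sides move inward at speed $\Lambda$ and which, in the Y case, contains the vertex path. An admissible solution on this trapezoid coincides there with the global solution for any extension of its data. We use this in Section 5.

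### 3.3 Long-time behavior

Fix $K_m\in I_m$. Let $\psi_m$ equal $W^{(j)}(y,t;K_m)$ on the two legs $j\ne m$. It vanishes identically for the unmodulated Y-soliton with parameters $(K_1,K_2,K_3)$, whose vertex is

$$
\overline V(t)=-\tfrac23t\prod_m(\zeta-K_m).
$$

Since $|\partial_y\psi_m|\le C|k_m-K_m|$, the function $\psi_m$ is initially bounded whenever $k_{m,0}-K_m$ is integrable on both legs.

**Theorem 4.** *The solution of Theorem 3 has the following properties.*

*(i) Each $\psi_m$ stays between the infimum and the supremum of its initial values.*

*(ii) If $B=\max_m\sup_y|\psi_m(y,0)|$ is finite, then for $t>0$,*

$$
|V(t)-\overline V(t)|\le CB,\qquad |k_m^{(j)}(y,t)-K_m|\le C\sqrt{B/t}\quad\text{a.e.}\tag{10}
$$

*(iii) Suppose that the incoming data $k_{1,0}^{(3)}$, $k_{2,0}^{(3)}$, $k_{3,0}^{(2)}$ equal $K_1,K_2,K_3$ for large $|y|$. Put $F_m=W_0^{(3)}(+\infty;K_m)$ for $m=1,2$, and $F_3=W_0^{(2)}(-\infty;K_3)$. Then, for all large $t$, $V(t;K_m)=F_m$ and*

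$$
p(t)=\tfrac23(K_1+K_2+K_3)\,t+\sum_{m=1}^3\frac{F_m}{\prod_{n\ne m}(K_m-K_n)}.\tag{11}
$$

*Proof.* (i) Condition (B) and Lemma 2(d) place $U(y,t;K_m)$ between the values of $R^{\rm in}(\cdot\,;K_m)$ at a foot and at $\sigma_{K_m}$. This settles $m=1$.

For $m=2$ on leg 3, and for $m=3$ on leg 2, the foot can be taken on the same leg, and it gives the upper bound. The point $\sigma_{K_m}$ gives the lower bound. If it falls on the other leg, then $R^{\rm in}(\sigma_{K_m};K_m)\ge0=\psi_m(0,0)$, so the lower bound still holds. These bounds hold at the vertex too, and the same two inequalities for $R^{\rm out}$ carry them to leg 1.

(ii) The polynomial $V-\overline V$ is quadratic, and by (i) it is bounded by $B$ at the three points $K_m$. This gives the first estimate. Evaluating (7) at $\zeta=K_m$ gives

$$
cs\,(\kappa-K_m)^2\le2B.
$$

On legs 2 and 3 and at the vertex, $s=t$. On leg 1, either $s\ge t/2$, or the foot is a vertex point at a time later than $t/2$. In the second case, (8) transfers the bound on the vertex values to $\kappa$.

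(iii) By (5), $V(t;\mu_2)\to+\infty$ and $V(t;\mu_1)\to-\infty$. A fast foot $\sigma$ of the vertex satisfies $R^{\rm in}(\sigma;\mu_2)\ge V(t;\mu_2)$, so the positive and negative fast feet tend to $+\infty$ and $-\infty$. A slow foot satisfies $R^{\rm in}(\sigma;\mu_1)\le V(t;\mu_1)$, by (7). Since $R^{\rm in}(\cdot\,;\mu_1)$ is decreasing, this foot tends to $+\infty$.

For large $t$, the values of the feet are therefore $K_1,K_2,K_3$, and (7) gives $V(t;K_m)=F_m$. Formula (11) is the coefficient of $\zeta^2$ in the Lagrange interpolation formula for $V-\overline V$. ∎

The decay argument follows the one used by Lax [15] for scalar laws. For single steps, (11) reproduces the three vertex shifts found in [8]. It also shows that interacting incoming waves affect the final shift only through three integrals of the data.

## 4 Classification of continuous solutions

Suppose that a Lipschitz curve inside a leg has two feet of one family at each point, with values $\kappa'>\kappa''$. By Lemma 2(b), $W$ obeys the vertex law (5) along this curve. The three roots are $\kappa'$, $\kappa''$ and the other parameter of the leg. Such a shock is thus a new resonant vertex, whose third leg has parameters $(\kappa'',\kappa')$. Both characteristics on the third leg leave the new vertex, so it does not act back on the original leg there. This is the leg creation found in [8] for one family of data. We now determine exactly when the solution remains continuous.

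Assume that the data are continuous and that the two values of each $k_{m,0}$ agree at $y=0$. For $\sigma>0$, put $\kappa=k_{2,0}^{(3)}(\sigma)$ and define

$$
\tau_m(A)=\frac32\min_{\eta}\max_{\zeta\in J_m}
\frac{R^{\rm in}(\sigma;\zeta)-R^{\rm in}(\eta;\zeta)+A(\zeta-\kappa)^2}{(\zeta-\kappa)^3},\qquad m=1,3.\tag{12}
$$

Here $\eta$ runs over $\mathbb R$ for $m=1$, and over $\eta\le0$ for $m=3$. As functions of $A$, $\tau_1$ decreases and $\tau_3$ increases, both at rates bounded away from zero. They cross exactly once, and we call the common value $T(\sigma)$. It depends only on the data, and it will be the time at which the $k_2$ characteristic from $\sigma$ reaches the vertex.

**Theorem 5.** *Every $k_m^{(j)}$ is continuous on the whole of $\Omega_j$ if and only if the following three conditions hold.*

1. *The five initial functions other than $k_{2,0}^{(3)}$ are nondecreasing in $y$.*
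2. *The function $k_{2,0}^{(3)}$ is nonincreasing in $y$.*
3. *The function $T$ is strictly increasing on $(0,\infty)$.*

*Proof. Step 1: arrival times.* We claim that

$$
T(\sigma)=t\quad\text{whenever }\sigma>0\text{ is a fast foot of }(p(t),t).\tag{13}
$$

By (7) and (8), $V(t)=R^{\rm in}(\sigma)+A(\zeta-\kappa)^2-\frac23t(\zeta-\kappa)^3$ for some $A$. The slow conditions (A) and (B) then say that $t=\tau_1(A)$.

Legs 2 and 1 join to a weak solution on the half-plane whose fast parameter lies in $I_3$. Lemma 2(d), applied to it, gives (A) on $J_3$ for all $\eta\le0$. The negative fast foot gives (B) on $J_3$. Hence $t=\tau_3(A)$, and (13) follows.

*Step 2: the feet of the vertex.* Suppose that, at each time, the vertex has exactly one positive fast foot $\sigma_2(t)$ and one negative fast foot $\sigma_3(t)$. By Lemma 2(c), they are continuous and tend to zero as $t\to0$. They are unbounded, as in the proof of Theorem 4(iii).

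They are also injective. If one foot served at two times $t\ne t'$, then $V(t')-V(t)$ would have a double root, by (7) and (8). But (5) shows that this cubic changes sign across each of $J_1,J_2,J_3$.

Thus $\sigma_2$ is an increasing bijection onto $(0,\infty)$, with inverse $T$, and $\sigma_3$ is a decreasing bijection onto $(-\infty,0)$. Moreover,

$$
\kappa_2(t)=k_{2,0}^{(3)}(\sigma_2(t)),\qquad \kappa_3(t)=k_{3,0}^{(2)}(\sigma_3(t)).\tag{14}
$$

*Step 3: necessity.* If all parameters are continuous, then $W^{(j)}$, $p$ and $V$ are $C^1$. By Lemma 2(b) and (c), a given point has at most one foot with its value in a given $I_m$. So Step 2 applies, and it gives condition 3.

Apply Lemma 2(e) to the slow family of $U$. It shows that $k_{1,0}$ is nondecreasing on legs 2 and 3. Apply it next to both families on leg 1. It shows that $k_{2,0}^{(1)}$ and $k_{3,0}^{(1)}$ are nondecreasing, and that $\kappa_2$ and $\kappa_3$ are nonincreasing in time. Equation (14) gives the remaining two monotonicity conditions.

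*Step 4: sufficiency.* By condition 1 and Lemma 2(c), each point has only one slow foot for $U$, and at most one negative fast foot. By condition 3 and (13), the vertex has only one positive fast foot. So Step 2 applies.

By (14), $\kappa_2$ and $\kappa_3$ are continuous and nonincreasing. The functions $r_\pm$ of $R^{\rm out}$ are therefore continuous and nondecreasing, and the feet on leg 1 are unique.

It remains to exclude two fast feet $\sigma'<\sigma''$ at a point $(y,t)$ with $y>p(t)$. Choose $\sigma\in(\sigma',\sigma'')$. Since $\sigma>\sigma'\ge\sigma_2(t)$, we have $t_1=T(\sigma)>t$. For $y_1$ slightly above $p(t_1)$, every fast foot of $(y_1,t_1)$ lies in $(\sigma',\sigma'')$.

By Lemma 1, the point $(y_1,t_1)$ is preceded by some $(\eta,t)$. Every fast foot of $(\eta,t)$ is then a fast foot of $(y_1,t_1)$, so it lies in $(\sigma',\sigma'')$. This is false if $\eta=y$, and it contradicts the ordering in Lemma 2(c) if $\eta\ne y$.

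On each leg, each parameter is now a continuous function of a foot that is unique, and hence continuous. ∎

The criterion is elementary when only $k_2$ is modulated.

**Corollary 6.** *Let $k_{1,0}\equiv K_1$ and $k_{3,0}\equiv K_3$, and put*

$$
h(\sigma)=\int_0^\sigma\bigl(K_3-k_{2,0}^{(3)}\bigr)\,dy.
$$

*The solution is continuous for all time if and only if $k_{2,0}^{(1)}$ is nondecreasing, $h$ is convex, and $\sqrt h$ is strictly concave.*

*Proof.* The preceding proof uses $T$ only through (13). Here $V(t;K_1)=V(t;K_3)=0$, by Theorem 4(i). For $\sigma>0$ we have $R^{\rm in}(\sigma;K_1)=0$ and $R^{\rm in}(\sigma;K_3)=(K_3-K_1)h(\sigma)$.

Evaluate (7) at the vertex. Taking $\zeta=K_1$ gives $\rho=K_1$, and taking $\zeta=K_3$ then gives $t=3h/(2h'^2)$. So (13) holds with $T=3h/(2h'^2)$. This function is strictly increasing exactly when $h'/\sqrt h$ is strictly decreasing. Condition 2 is the convexity of $h$. ∎

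For example, let $0<2b<K_3-K_1$, and take

$$
k_{2,0}^{(3)}(y)=K_3-b\Bigl(2-\frac1{1+y}\Bigr),\qquad k_{2,0}^{(1)}\equiv K_3-b.
$$

For $y>0$ we have $h''>0$ and $2hh''\le4b^2y/(1+y)^2\le b^2<h'^2$. This strictly compressive wave therefore never breaks, although by Lemma 2(e) it would break on an isolated line soliton. It reaches the vertex before it focuses, and it leaves along leg 1 as a rarefaction.

Conditions 1 and 2 also show that every nonzero, continuous, compactly supported perturbation of a Y-soliton loses continuity. Indeed, they force $k_{1,0}$ and $k_{3,0}$ to be constant. They also force the vertex value of $k_{2,0}$ to be both at most and at least $K_2$, so $k_{2,0}$ is constant too. Weak solutions are thus unavoidable in a global theory.

## 5 Modulations of soliton webs and X-solitons

A *web* is a finite graph whose edges carry pairs of indices from $\{1,\dots,M\}$. Each edge has a lower and an upper end, either of which may be at infinity. At each vertex, three edges meet as in an upright or inverted Y-soliton. Crossings are treated as transparent, as in [8], and are not counted as vertices.

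The edges that carry a given index link up into paths, called trips [3]. We assume that no trip is closed. This holds in any KP soliton graph with parameters $K_m$, because $x+K_my$ is strictly monotone along a trip of index $m$.

An admissible solution on a web consists of Lipschitz vertex paths and an admissible potential on each edge. At each vertex, the time derivatives of the three potentials along the path must equal one cubic of the form (5).

A bounded edge has a third index $l$ at its lower vertex and a third index $l'$ at its upper vertex. The web is *expanding* if $l<l'$ for every bounded edge. For constant parameters, this says that every bounded edge lengthens. The two-vertex pattern produced by leg creation in [8] is an example.

**Theorem 7.** *Let $I_1<\dots<I_M$ be disjoint compact intervals. Take measurable data with $k_{m,0}\in I_m$ on a web whose edges have positive length. There is a unique admissible solution up to the first time $t_c\le\infty$ at which an edge shrinks to a point. If $l>l'$ for some edge, then $t_c<\infty$.*

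*If the web is expanding, then $t_c=\infty$. In that case, for any $K_m\in I_m$, each vertex stays for all time within distance*

$$
C\sum_m\|k_{m,0}-K_m\|_{L^1}
$$

*of the point that starts at the same place and moves with the unmodulated velocity.*

*Proof.* At a time $t_0$, choose $\delta>0$ small compared with the shortest edge length divided by $\Lambda$. Cover the web over $[t_0,t_0+\delta]$ by trapezoids, each of which either is centered at one vertex or contains none. Apply Theorem 3 to the first kind and Lemma 2 to the second.

By the locality noted in Section 3.2, the local solutions agree on overlaps, and any admissible solution agrees with them. Restarting at $t_0+\delta/2$ continues the solution and preserves admissibility. This can be repeated as long as the edge lengths stay bounded away from zero.

Consider a bounded edge with $l\ne l'$. Choose $\mu$ between $I_l$ and $I_{l'}$, outside all the intervals $I_m$. On this edge, $P(\mu)$ has a fixed sign and $c\le|P(\mu)|\le C$. The vertex law at the two ends gives

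$$
\frac{d}{dt}\int_{\rm edge}|P(\mu)|\,dy=\tfrac23|P_{\rm up}(\mu)|(\kappa_{l'}-\mu)+\tfrac23|P_{\rm low}(\mu)|(\mu-\kappa_l).
$$

Here $P_{\rm up}$ and $P_{\rm low}$ are formed from the vertex values of the two parameters of the edge. The right side is at least $c$ if $l<l'$, and at most $-c$ if $l>l'$. The integral is comparable to the edge length, so both statements about $t_c$ follow.

On each trip of index $m$, add constants to the functions $W(\cdot\,;K_m)$ to obtain a continuous function $\psi_m$. Its initial oscillation is at most $C\|k_{m,0}-K_m\|_{L^1}$.

In each trapezoid, extend the data by the constants $K_m$, so that $\psi_m$ takes no new values. Theorem 4(i), or (B) and Lemma 2(d) if there is no vertex, then shows that the range of $\psi_m$ never grows.

At a vertex, $V(t)-V(0)-\overline V(t)$ is a quadratic. Its values at the three relevant points $K_m$ are increments of the functions $\psi_m$. Interpolation gives the bound on the displacement. ∎

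An X-soliton is a web with two edges and no vertices, so its modulations are global when the ranges are disjoint. Without disjointness, the reduction in [8] of the O-type soliton to two independent lines can fail in finite time, even for rarefaction data.

To see this, let $0<K'<K$ and $y_0>0$. On the first line, take $k_1=-K$ and let $k_2$ step from $-K'$ up to $K'$ at $y=y_0$. On the second line, take the mirror image, $k_4=K$ and $k_3(y,t)=-k_2(-y,t)$. If the lines cross at $y=0$ initially, they continue to do so by symmetry. While the rarefaction waves pass through the crossing,

$$
k_2(0,t)=-k_3(0,t)=\frac K2-\frac{3y_0}{4t}.
$$

At $t=3y_0/(2K)$, the crossing reaches the resonance condition $k_2=k_3$ of Miles [1]. Afterwards $k_1<k_3<k_2<k_4$ there, and no O-type or P-type soliton has such interlaced legs.

## 6 Discussion & Conclusions

The Y-soliton modulation problem splits into two problems that can be solved in turn. Legs 2 and 3 form a single solution on the line, in which the vertex is a persistent shock. The vertex then supplies the inflow data for leg 1. Formula (6) solves both problems and gives global well-posedness for large data. It also yields the decay rate, the phase shift and the exact condition for continuity. Since the theory is local, it carries over to webs.

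The results have three limitations. First, they concern the modulation system and do not estimate its error as an approximation of the KP II equation. Second, the ranges must be disjoint, which excludes the degenerate cases of leg deletion and asymptotic separation in [8]. Third, the legs emitted by shocks are not unknowns of the system, so their later collisions with other legs are not followed. Such collisions, and the continuation of a web past the collapse of an edge, are not resolved here.

## Appendix A Proofs for a single leg

### A.1 Proof of Lemma 1

The precedence relation is closed and transitive. The points with $t'\ge t_0$ that precede $(y,t)$ form a compact set, so one of them has least time. It therefore suffices to show that every interior point is preceded by points at all slightly earlier times.

Let $\lambda^\epsilon$ be a mollification of $\lambda=\lambda_\pm$. By admissibility, $\partial_y\lambda^\epsilon\le M$ near $(y,t)$, for some $M\ge0$ independent of $\epsilon$. Let $\gamma(\tau;\eta)$, for $t-h\le\tau\le t$, solve

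$$
\dot\gamma=\lambda^\epsilon(\gamma,\tau),\qquad \gamma(t;\eta)=\eta.
$$

Here $h$ is small and $\eta$ ranges over a small interval around $y$. Then $\partial_\eta\gamma\ge e^{-Mh}$, and so

$$
\iint|\lambda^\epsilon-\lambda|(\gamma,\tau)\,d\tau\,d\eta\le e^{Mh}\|\lambda^\epsilon-\lambda\|_{L^1}\to0,
$$

with the norm taken over a fixed neighborhood of $(y,t)$.

For almost every $\eta$, the chain rule holds along $\gamma$. By (4),

$$
\frac{dW}{d\tau}=-\tfrac23(\zeta-k_\pm)^2(\zeta-k_\mp)+(\lambda^\epsilon-\lambda)P.
$$

The first term has the sign required for precedence. We may choose $\eta=\eta_\epsilon$ so that the integral of the second term tends to zero. Let $\epsilon\to0$ along a subsequence, and then shrink the interval to $y$. This gives a preceding point at time $t-h$. ∎

### A.2 Proof of Lemma 2

For type L, put $\Pi=\zeta-\mu$ with $\beta_-<\mu<\alpha_+$. For type V, put $\Pi=(\zeta-\mu_1)(\zeta-\mu_2)$. Write $\hat F=F/\Pi$ for any polynomial $F$.

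Since $\pm\Pi>0$ on $J_\pm$, conditions (A) and (B) take the same form for both families. Dropping the subscript, with $J=[\alpha,\beta]$, they read

$$
\max_J\bigl(\hat Q-\hat R(\sigma)\bigr)\ge0\ \text{ for all }\sigma,\qquad \hat Q\le\hat R(\sigma)\text{ on }J\ \text{ for some }\sigma.
$$

The partial fraction expansions of $\hat P$ and $\hat R'$ have negative residues and nondecreasing affine parts. Hence

$$
\partial_\zeta\hat P\ge c,\qquad \partial_\zeta\hat R'\ge c\qquad\text{on }J.\tag{A1}
$$

Also $\hat R'$ vanishes at $r\in I$. So $\hat R(\sigma;\beta)$ increases with $\sigma$ and $\hat R(\sigma;\alpha)$ decreases, both at rates at least $c$. In particular, the extrema in (6) are attained.

**Step 1: solvability and stability.** Call the left sides of (6) $\Phi_+(Q)$ and $\Phi_-(Q)$. They are continuous, and adding a constant to $Q$ adds that constant to both. Adding $2x\zeta$ with $x>0$ raises $\Phi_+-\Phi_-$ by at least $2x(\alpha_+-\beta_-)$. So (6) has exactly one solution $(x,z)$.

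Let $Q$ and $\widetilde Q$ solve (6) for $R$ and $\widetilde R$, over $(y,t)$ and $(\tilde y,\tilde t)$. Let $\epsilon$ be the supremum of $|R(\sigma;\zeta)-\widetilde R(\sigma;\zeta)|$ over all $\sigma$ and all $\zeta\in J_-\cup J_+$. Combine (A) for one cubic with (B) for the other, in both orders. This shows that $|Q(\zeta)-\widetilde Q(\zeta)|\le\epsilon$ at some point of each of $J_-$ and $J_+$. Therefore

$$
|Q-\widetilde Q|\le C(\epsilon+|y-\tilde y|+|t-\tilde t|).
$$

Thus $W$ is Lipschitz and satisfies the stated estimate.

For $\sigma\ne\sigma_0$, the function $\hat R(\sigma_0)-\hat R(\sigma)$ is positive at an endpoint of $J$. So $R(\sigma_0)$ solves (6), and $\sigma_0$ is its only foot. The same endpoint monotonicity makes feet locally bounded. Condition (B) is preserved under limits. This proves the first sentence of (c).

**Step 2: proof of (a).** Let $\sigma$ be a foot of an interior point, and put $E=Q-R(\sigma)$. Then $E\not\equiv0$ and $\hat E\le0$ on $J$. By (A), the set $N$ of zeros of $E$ in $J$ is nonempty.

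For $\sigma'>\sigma$, condition (A) gives a point $\zeta'\in J$ with

$$
0\ge\hat E(\zeta')\ge\int_\sigma^{\sigma'}\hat R'(\eta;\zeta')\,d\eta.
$$

By (A1), $\zeta'$ is at most the essential supremum of $r$ on $(\sigma,\sigma')$. Also $\hat E(\zeta')\to0$ as $\sigma'\downarrow\sigma$. Together with the same argument for $\sigma'<\sigma$, this gives

$$
\min N\le\operatorname*{ess\,lim\,sup}_{\sigma'\downarrow\sigma}r,\qquad \max N\ge\operatorname*{ess\,lim\,inf}_{\sigma'\uparrow\sigma}r.\tag{A2}
$$

So either $N$ contains an interior point $\kappa$ of $J$, which is a double root, or $N=\{\alpha,\beta\}$. In both cases we can write

$$
\pm E=-(\zeta-n_1)(\zeta-n_2)\,\ell(\zeta),
$$

where $(n_1,n_2)$ is $(\kappa,\kappa)$ or $(\alpha,\beta)$, and $\ell$ is affine with slope $\pm\frac23s$. Condition (A) for the other family shows that $\ell\ge0$ somewhere on $J_\mp$.

In the second case $\ell<0$ inside $J$, which forces $s<0$. Thus $s\ge0$ implies the first case. If $s>0$, we obtain (7) with the stated bound on $\rho$. Then $N=\{\kappa\}$, and (A2) is (8). If $s=0$ and the foot is fast, then $E$ is a concave quadratic.

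For type L, $s=t>0$. For type V, we must exclude $\sigma\le-t$. The polynomial $D=Q-R(-t)$ is a quadratic with leading coefficient $y-p(t)>0$, so $-t$ is not a fast foot. By (A), $D$ is nonpositive somewhere on $J_-$ and nonnegative somewhere on $J_+$. Convexity gives $D(\beta_+)\ge0$. As $R(\sigma;\beta_+)$ is strictly increasing, no $\sigma<-t$ is a fast foot.

A fast foot $\sigma_+$ therefore exceeds $-t$, and (7) gives $Q(\beta_-)\le R(\sigma_+;\beta_-)$. As $R(\sigma;\beta_-)$ is strictly decreasing, no $\sigma\le-t$ is a slow foot. This proves (a), and with it the bound

$$
\hat E\le-cs\,(\zeta-\kappa)^2\qquad\text{on }J.\tag{A3}
$$

**Step 3: proof of (b) and of the equations.** Suppose that $W=Q+hG+o(h)$ along a curve with parameter $h$. By (A) and (A3),

$$
0\le\max_J(\hat E+h\hat G)+o(h)\le h\hat G(\kappa)+o(h).
$$

Taking both signs of $h$ gives $G(\kappa)=0$.

At a point of differentiability, $W_y$ is a monic quadratic, and $W_t$ has leading terms $-\frac23\zeta^3+0\cdot\zeta^2$. Both vanish at the values of a fast foot and a slow foot. Hence (2) holds, with these values as $k_\pm$.

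**Step 4: ordering and admissibility.** Let $\sigma_1<\sigma_2$ be feet of one point, with corresponding polynomials $E_1,E_2$. By (A1), $\hat E_1-\hat E_2$ has positive derivative on $J$. It is nonnegative at $\kappa_1$ and nonpositive at $\kappa_2$. If $\kappa_1=\kappa_2$, it would have a double zero. So $\kappa_1>\kappa_2$.

Now let $\sigma_i$ be feet of interior points $(y_i,t)$, with $\delta=y_2-y_1>0$. Put $d=\hat W(y_2,t)-\hat W(y_1,t)$. By Step 3 and (A1), $c\delta\le\partial_\zeta d\le C\delta$ on $J$, and $d$ has a zero $\bar k\in I$.

Suppose that $\sigma_2<\sigma_1$. Then $e=\hat R(\sigma_1)-\hat R(\sigma_2)$ also has positive derivative, and

$$
\hat W(y_2,t)-\hat R(\sigma_1)=\hat E_1+d=\hat E_2-e,
$$

$$
\hat W(y_1,t)-\hat R(\sigma_2)=\hat E_1+e=\hat E_2-d.
$$

By (A), the first expression is nonnegative at some $\zeta'$, so $d(\zeta')\ge0\ge e(\zeta')$. The second is nonnegative at some $\zeta''$, so $e(\zeta'')\ge0\ge d(\zeta'')$. Monotonicity of $d$ and $e$ forces $\zeta'=\zeta''$.

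All of $d,e,\hat E_1,\hat E_2$ must then vanish at this point. By (7), $d+e=\hat E_2-\hat E_1$ has a double zero there, which is impossible. Boundary points have the extreme feet described in Steps 1 and 2, so this completes (c).

For admissibility, (A) and (A3) give a point $\zeta'$ with $d(\zeta')\ge cs_1(\zeta'-\kappa_1)^2$. Hence $\zeta'\ge\bar k$ and

$$
cs_1(\zeta'-\kappa_1)^2\le C\delta(\zeta'-\bar k).
$$

It follows that $\bar k-\kappa_1\le C\delta/s_1$. Symmetrically, $\kappa_2-\bar k\le C\delta/s_2$. Thus

$$
\kappa_2-\kappa_1\le C\delta\,(s_1^{-1}+s_2^{-1}).
$$

By (a) and the first sentence of (c), $s$ is bounded below on compact subsets of the interior. So $W$ is admissible.

**Step 5: proof of (d) and uniqueness.** Now let $W$ be any weak solution with boundary values $R$. Fix $K\in J$, and put

$$
w=\hat W(\cdot\,;K),\qquad L=\partial_\zeta\hat W(\cdot\,;K).
$$

With $v$ evaluated at $K$, equations (2) and (A1) give

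$$
w_t=-vw_y,\qquad L_t=-vL_y-\tfrac23w_y,\qquad L_y\ge c.
$$

So $(L,t)$ are bi-Lipschitz coordinates. At fixed $L$,

$$
\partial_tw\big|_L=w_t-w_y\frac{L_t}{L_y}=\frac{2w_y^2}{3L_y}\ge0.
$$

By (A1), $L$ increases strictly with $\sigma$ along the boundary. Following the level line of $L$ backward in time from $(y,t)$, we reach a unique boundary point $R(\sigma_K)$. With $Q=W(y,t)$, we obtain

$$
\hat Q(K)\ge\hat R(\sigma_K;K),\qquad \partial_\zeta\hat Q(K)=\partial_\zeta\hat R(\sigma_K;K).
$$

The inequality is the second claim of (d).

Given $\sigma$, let $K$ maximize $f=\hat Q-\hat R(\sigma)$ over $J$. There are three cases.

- If $f'(K)=0$, then $\sigma=\sigma_K$.
- If $f'(K)>0$, then $K=\beta$ and $\sigma<\sigma_K$.
- If $f'(K)<0$, then $K=\alpha$ and $\sigma>\sigma_K$.

In each case $\hat R(\sigma;K)\le\hat R(\sigma_K;K)\le\hat Q(K)$. This proves (A).

If $W$ is admissible, Lemma 1 with $t_0=0$ gives (B). So $W$ satisfies (6), which proves uniqueness.

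**Step 6: proof of (e).** If $r$ is continuous, (8) shows that a foot $\sigma$ has value $r(\sigma)$. If $r$ is also nondecreasing, (c) then excludes two feet at one point.

Conversely, suppose that feet are unique, and that $\sigma_1<\sigma_2$ have $\kappa_1=r(\sigma_1)>r(\sigma_2)=\kappa_2$. At fixed $t$, the foot is a continuous nondecreasing function of $y$. Its range is $\mathbb R$ for type L and $[-t,\infty)$ for type V. So for large $t$ there are interior points $y_1<y_2$ with feet $\sigma_1,\sigma_2$.

With $d$ as in Step 4, we have $d=\hat E_2-\hat E_1+\hat R(\sigma_2)-\hat R(\sigma_1)$. By (A3),

$$
d(\kappa_1)-d(\kappa_2)=\hat E_2(\kappa_1)+\hat E_1(\kappa_2)+O(1)\longrightarrow-\infty\qquad(t\to\infty).
$$

This is impossible, because $d$ is increasing and $\kappa_1>\kappa_2$. ∎
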